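\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sym}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A finitely generated domain over which\\
freeness of projective modules is not decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
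We construct a finitely generated domain $A$ of characteristic zero such that no algorithm can decide whether a given projective $A$-module is free. It follows that the isomorphism problem for modules over $\Q[X_1,\ldots,X_m]$ and the conjugacy problem in $\SL_n(\Z[X_1,\ldots,X_m])$ are unsolvable for large $m$ and $n$. The ring $A$ is obtained by pinching a polynomial ring, and it is not normal.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring. An idempotent matrix $e\in M_n(R)$ defines a projective module $eR^n$, and every finitely generated projective module has this form. Such a module $P$ is called \emph{stably free} if $P\oplus R^i$ is free for some $i$. This is equivalent to saying that its class $[P]$ in the Grothendieck group $K_0(R)$ of projective modules is a multiple of $[R]$.

When $R$ is given by finitely many generators and relations, the matrix $e$ can be used as input to a computer. The subject of this paper is the following question.

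\begin{Problem}\label{prob1}
Let $R$ be a finitely generated commutative algebra over $\Z$ or $\Q$. Is there an algorithm that decides, for an idempotent matrix $e$ over $R$, whether the module $eR^n$ is free?
\end{Problem}

If the module is free, an exhaustive search finds a basis. The difficulty is to certify that there is none.

Two other decision problems motivate this one. Gr\"obner bases allow us to compute kernels, $\mathrm{Hom}$ and $\mathrm{Ext}$ for modules over a polynomial ring. However, $\mathrm{Hom}(M,M')$ usually has infinite dimension over the ground field, and knowing its generators does not tell us whether it contains an isomorphism.

\begin{Problem}\label{prob2}
Let $k$ be $\Z$ or $\Q$. Is there an algorithm that decides whether two modules over $k[X_1,\ldots,X_m]$, given by presentation matrices, are isomorphic?
\end{Problem}

The ring $R$ in Problem~\ref{prob1} is a quotient of a polynomial ring. So a positive answer to Problem~\ref{prob2} for all $m$ would give one to Problem~\ref{prob1}.

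The second motivation comes from group theory.

\begin{Problem}\label{prob3}
Is the conjugacy problem solvable in $\SL_n(\Z[X_1,\ldots,X_m])$, or in $\GL_n(\Z[X_1,\ldots,X_m])$?
\end{Problem}

We know of no earlier answer to any of these problems. Positive answers are known in the following special cases.

\begin{Theorem}[see \cite{LS,BL,Gr,Sa,GS}]\label{known}
\mbox{}
\begin{enumerate}
\item[(i)] Finitely generated projective modules over a polynomial ring over a field are free (Quillen, Suslin), and a basis can be computed (Logar--Sturmfels).
\item[(ii)] Isomorphism is decidable for modules of finite dimension over $\Q$.
\item[(iii)] The conjugacy problem is solvable in $\GL_n(\Z)$ and $\SL_n(\Z)$ (Grunewald, Sarkisyan, Grunewald--Segal).
\end{enumerate}
\end{Theorem}

On the negative side, Miller \cite{Mil} found finitely generated subgroups of $\GL_4(\Z)$ with unsolvable conjugacy problem. By (iii), such examples do not carry over to the ambient group. The unsolvable problem we start from is a different one. We write $\N=\{0,1,2,\ldots\}$.

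\begin{Example}[cf.\ Adler \cite{Ad}, Denef--Lipshitz \cite{DL}]\label{adler}
Let $G\in\Z[T_1,\ldots,T_\nu]$. The operator
\[
G(x_1\partial_1,\ldots,x_\nu\partial_\nu),\qquad \partial_i=\partial/\partial x_i,
\]
multiplies $x_1^{a_1}\cdots x_\nu^{a_\nu}$ by $G(a_1,\ldots,a_\nu)$. Thus it kills a non-zero polynomial over $\Q$ if and only if $G$ has a zero in $\N^\nu$. By the unsolvability of Hilbert's tenth problem, this cannot be decided.
\end{Example}

To turn such a differential equation into a module, we adapt the idea of the next example.

\begin{Example}[Kurano--Srinivas \cite{KS}]\label{ks}
There is a two-dimensional local domain $A$, essentially of finite type over $\mathbb{C}$, for which $G_0(A)_\Q\to G_0(\widehat A)_\Q$ is not injective. Here $G_0$ is the Grothendieck group of finitely generated modules.

The ring is obtained by \emph{pinching}: one takes a surjection $\xi$ from a normal ring onto the local ring of a curve with two branches, and $A$ is the inverse image under $\xi$ of a subring in which the branches are identified. The branches differ by a point of infinite order on an elliptic curve, and the pinching converts this difference into a non-torsion element of the kernel.
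\end{Example}

We shall also pinch two branches together. In our case their difference is an element of a $K_1$-group, which is trivial or of infinite order according to whether a differential equation has a solution.

For a ring or a module $M$ and a field $k$ of characteristic zero, we put $M_k=M\otimes_\Z k$. Our main result is as follows.

\begin{Theorem}\label{main}
Let $S\subset\N$ be a recursively enumerable set. There exist a finitely generated domain $A\supset\Z$, an element $c\in A$, and an idempotent matrix $e(X)\in M_4(A[X])$ of rank $2$ with the following properties. Put $P_a=e(c^a)A^4$ for $a\in\N$, and $d=\dim A$.
\begin{enumerate}
\item If $a\in S$, then $P_a\oplus A^d$ is free.
\item If $a\notin S$, then $[(P_a)_k]-2[A_k]$ has infinite order in $K_0(A_k)$ for every field $k$ of characteristic zero.
\end{enumerate}
For every such $k$, the ring $A_k$ is a domain whose normalization is a polynomial ring over $k$.
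\end{Theorem}

\begin{Corollary}\label{cor}
There are integers $m_0,n_0$ such that the following hold whenever $m\ge m_0$, $n\ge n_0$, and $k$ is $\Z$ or a field of characteristic zero.
\begin{enumerate}
\item There is a finitely generated $k[X_1,\ldots,X_m]$-module $M_*$ such that no algorithm decides, for a matrix over $\Z[X_1,\ldots,X_m]$, whether its cokernel over $k[X_1,\ldots,X_m]$ is isomorphic to $M_*$.
\item There is a unipotent matrix $U_*\in\SL_n(\Z[X_1,\ldots,X_m])$ such that no algorithm decides whether a given element of this group is conjugate to $U_*$ in $\SL_n(k[X_1,\ldots,X_m])$. The same is true for conjugacy in $\GL_n(k[X_1,\ldots,X_m])$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
\begin{enumerate}
\item Choose $S$ to be non-recursive. Then Problem~\ref{prob1} has a negative answer for the single ring $A$, and also for $A_\Q$. Stable freeness is undecidable over these rings as well. Corollary~\ref{cor} answers Problems~\ref{prob2} and~\ref{prob3} negatively.
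\item If $K_0(A)$ is a finitely generated group, then stable freeness over the fixed ring $A$ is decidable. Indeed, one can find by search an expression of a given class in fixed generators, and then use a fixed finite set of relations. Bass's conjecture predicts finite generation for regular finitely generated $\Z$-algebras. So Theorem~\ref{main} should fail for regular $A$.
\item We do not know whether $A$ can be chosen normal. Our method says nothing about polynomial rings over finite fields, and we have not tried to make $m_0$ and $n_0$ small.
\end{enumerate}
\end{Remark}

To state the two steps of the proof, we recall some notation from \cite[\S5]{Mi} and \cite[III.5]{We}. The Steinberg group $\St(R)$ is generated by symbols $x_{ij}(r)$, which map to the elementary matrices. The kernel of $\St(R)\to\GL(R)$ is the abelian group $K_2(R)$. If $\varepsilon=1-\alpha\beta$ is a unit, the \emph{Dennis--Stein symbol} is
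\[
\sym{\alpha}{\beta}
=x_{21}(-\beta\varepsilon^{-1})\,x_{12}(-\alpha)\,x_{21}(\beta)\,
x_{12}(\alpha\varepsilon^{-1})\,h_{12}(\varepsilon)^{-1}\in K_2(R),
\]
where $h_{12}(\varepsilon)=w(\varepsilon)w(-1)$ and $w(\varepsilon)=x_{12}(\varepsilon)x_{21}(-\varepsilon^{-1})x_{12}(\varepsilon)$. Note that only the indices $1,2$ occur in this word.

Theorem~\ref{main} is obtained by combining the two lemmas below.

\begin{Lemma}\label{lem1}
Let $S\subset\N$, let $\OO=\Z[1/N]$ for an integer $N\ge1$, and let $E$ be a finitely generated commutative $\OO$-algebra. Let $\alpha,\beta,\zeta\in E$ with $\alpha^2=0$, and put $\gamma_a=\sym{\alpha\zeta^a}{\beta}$ for $a\in\N$. Suppose that:
\begin{enumerate}
\item if $a\in S$, then $\gamma_a=1$ in $K_2(E)$;
\item if $a\notin S$, then $\gamma_a$ has infinite order in the cokernel of $K_2(k)\to K_2(E_k)$ for every field $k$ of characteristic zero.
\end{enumerate}
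Then there exist $A\supset\OO$, $c$ and $e(X)$ with all the properties in Theorem~\ref{main}.
\end{Lemma}

\begin{Lemma}\label{lem2}
If $S$ is recursively enumerable, then there exist $N,E,\alpha,\beta,\zeta$ satisfying the hypotheses of Lemma~\ref{lem1}.
\end{Lemma}

Sections~2 and~3 contain the proofs of the lemmas, and Section~4 that of the corollary.

\section{A proof of Lemma~\ref{lem1}}

We glue twice: first to pass from $K_2$ to $K_1$, and then to pass from $K_1$ to $K_0$. The two passages are instances of Milnor's boundary maps \cite[\S\S2--3, 6]{Mi}. We write them out, because we need them in a family.

Throughout, $k$ is a field of characteristic zero. Since $k$ is flat over $\Z$, the kernels and fibre products below commute with $(\ )_k$. We use that $K_i(k)\to K_i(k[Y_1,\ldots,Y_n])$ is bijective for $i=1,2$ \cite[V.6.3]{We}.

Choose a polynomial ring $D$ over $\OO$ in finitely many variables and a surjection $D\to E$. Let $J$ be its kernel, and put
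\[
C=\{(f,f')\in D\times D\mid f-f'\in J\}.
\]
The $\OO$-algebra $C$ is generated by the pairs $(Y,Y)$, for the variables $Y$ of $D$, and the pairs $(j,0)$, for $j$ in a finite set of generators of $J$.

\begin{Claim}\label{claimK1}
There exist $u(X)\in\SL_2(C[X])$ and $\bar c\in C$ such that the matrices $u_a=u(\bar c^{\,a})$ have the following properties.
\begin{enumerate}
\item If $a\in S$, then $u_a$ is trivial in $K_1(C)$.
\item If $a\notin S$, then $u_a$ has infinite order in $K_1(C_k)$.
\end{enumerate}
\end{Claim}

\begin{proof}
The symbol $\sym{\alpha X}{\beta}\in K_2(E[X])$ is a product of generators $x_{12}(\cdot)$ and $x_{21}(\cdot)$. Lifting their arguments to $D[X]$, we get an element $\Gamma(X)\in\St(D[X])$. Its matrix $g(X)$ lies in $\SL_2(D[X])$ and is congruent to the identity modulo $JD[X]$. Therefore
\[
u(X)=(g(X),1)\in\SL_2(C[X]).
\]
Let $\tilde\zeta\in D$ be a lift of $\zeta$, and put $\bar c=(\tilde\zeta,\tilde\zeta)$. Then $\Gamma_a=\Gamma(\tilde\zeta^a)\in\St(D)$ is a lift of $\gamma_a$. If $g_a$ is its matrix, then $u_a=(g_a,1)$.

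Let $a\in S$. Then $\Gamma_a$ lies in the kernel of $\St(D)\to\St(E)$. By the presentation of the Steinberg group, this kernel is the normal subgroup generated by the $x_{ii'}(j)$ with $j\in J$. So $g_a$ is a product of matrices $h\,\epsilon\,h^{-1}$, where $h$ is a product of elementary matrices over $D$ and $\epsilon$ is an elementary matrix with off-diagonal entry in $J$. Then $u_a$ is the product of the corresponding matrices $(h,h)(\epsilon,1)(h,h)^{-1}$. Each $(\epsilon,1)$ is an elementary matrix over $C$, so $u_a$ is trivial in $K_1(C)$.

Now let $a\notin S$, and suppose that $u_a^m$ is trivial in $K_1(C_k)$ for some $m\ge1$. Then $u_a^m$ is the matrix of an element $v\in\St(C_k)$. Let $v_1,v_2\in\St(D_k)$ be its two projections. They have the same image in $\St(E_k)$, and their matrices are $g_a^m$ and $1$. Hence $\Gamma_a^mv_1^{-1}$ and $v_2$ both lie in $K_2(D_k)=K_2(k)$. Their product maps to $\gamma_a^m$ in $K_2(E_k)$, which contradicts hypothesis~2.
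\end{proof}

We now pinch. Choose a polynomial ring $T$ over $\OO$ in finitely many variables and a surjection $T\to C$, with kernel $\cc$. Put $R=T[t]$. Evaluation at $t=0$ and $t=1$ gives a surjection $\xi:R\to C\times C$. Let $A$ be the inverse image of the diagonal subring.
\[
\begin{array}{ccc}
R&\stackrel{\xi}{\longrightarrow}&C\times C\\
\uparrow&&\uparrow\\
A&\longrightarrow&C
\end{array}
\]
In the rest of this section, $\equiv$ means congruence modulo $\cc$. Thus
\[
A=\{h\in R\mid h(1)\equiv h(0)\}=T+t\cc+t(t-1)R .
\]
The ring $R$ has basis $1,t$ over $T[t(t-1)]$. It follows that $A$ is generated over $T$ by $t(t-1)$, $t^2(t-1)$ and the elements $tc_i$, where the $c_i$ generate $\cc$. So $A$ is a finitely generated domain containing $\OO$. The element $t$ is integral over $A$ and lies in its field of fractions. Hence $R$ is the normalization of $A$. In the same way, $A_k$ is a domain with normalization $R_k$.

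For $v\in\GL_n(C)$, consider the $A$-module
\[
M(v)=\{p\in R^n\mid p(1)\equiv v\,p(0)\}.
\]
We have $M(v\oplus v')=M(v)\oplus M(v')$ and $M(1_n)=A^n$. Let $c\in T\subset A$ be a lift of $\bar c$.

\begin{Claim}\label{claimidem}
There is an idempotent matrix $e(X)\in M_4(A[X])$ of rank $2$ such that $e(c^a)A^4\simeq M(u_a)$ for all $a\in\N$. Moreover, $M(u_a)$ generates $R^2$ as an $R$-module.
\end{Claim}

\begin{proof}
By Whitehead's lemma, $u(X)^{-1}\oplus u(X)$ is a product of elementary $4\times4$ matrices over $C[X]$. Lift the off-diagonal entry of each factor to $T[X]$ and multiply it by $t$. The product of the resulting matrices is an element $U(X)\in\SL_4(R[X])$ with
\[
U(X)|_{t=0}=1,\qquad U(X)|_{t=1}\equiv u(X)^{-1}\oplus u(X).
\]
Put $\pi=\mathrm{diag}(1,1,0,0)$ and $e(X)=U(X)\pi U(X)^{-1}$. Both $e(X)|_{t=0}$ and $e(X)|_{t=1}$ are congruent to $\pi$. So the entries of $e(X)$ lie in $A[X]$.

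Since $e(c^a)$ is idempotent, we have
\[
e(c^a)A^4=A^4\cap e(c^a)R^4=A^4\cap U(c^a)(R^2\oplus0).
\]
For $p\in R^2$, the vector $U(c^a)\binom{p}{0}$ lies in $A^4$ if and only if $u_a^{-1}p(1)\equiv p(0)$. Thus $p\mapsto U(c^a)\binom{p}{0}$ maps $M(u_a)$ isomorphically onto $e(c^a)A^4$. The last assertion holds because $e(c^a)A^4$ generates $e(c^a)R^4$ over $R$.
\end{proof}

It remains to check properties 1 and 2 of Theorem~\ref{main} for $P_a\simeq M(u_a)$.

Let $a\in S$. By Claim~\ref{claimK1}, the matrix $v=u_a\oplus1_{n-2}$ is a product of elementary $n\times n$ matrices for some $n$. Lifting the factors as in the last proof, we find $W\in\SL_n(R)$ with $W(0)=1$ and $W(1)\equiv v$. For $q\in R^n$, we have $Wq\in M(v)$ if and only if $q(1)\equiv q(0)$. Therefore
\[
P_a\oplus A^{n-2}\simeq M(v)=WA^n\simeq A^n .
\]
So $P_a\oplus A^d$ is stably free of rank $d+2$. By Bass's cancellation theorem \cite[I.1.3]{We}, a stably free module over a commutative Noetherian ring is free when its rank exceeds the dimension of the ring. This proves property~1.

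Let $a\notin S$, and suppose that $m([(P_a)_k]-2[A_k])=0$ for some $m\ge1$. Then $(P_a)_k^{\oplus m}\oplus A_k^l$ is free of rank $n=2m+l$ for some $l$. This module is isomorphic to $M(v)_k$, where $v=u_a^{\oplus m}\oplus1_l$. Let $W\in M_n(R_k)$ be a matrix whose columns form an $A_k$-basis of $M(v)_k$. By Claim~\ref{claimidem}, the columns generate $R_k^n$, so $W$ is invertible. They lie in $M(v)_k$, so
\[
W(1)=v\,W(0)\quad\text{in }\GL_n(C_k).
\]
Since $K_1(R_k)=K_1(k)$, the matrices $W(0)$ and $W(1)$ have the same class in $K_1(T_k)$. Hence $v$ is trivial in $K_1(C_k)$. But its class is that of $u_a^m$, contrary to Claim~\ref{claimK1}. This proves property~2, and with it Lemma~\ref{lem1}.

\section{A proof of Lemma~\ref{lem2}}

We need three known results. The first is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}: there is a non-constant polynomial $G\in\Z[T_1,\ldots,T_\nu]$ such that
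\[
S=\{a\in\N\mid G(a,a_2,\ldots,a_\nu)=0\text{ for some }a_2,\ldots,a_\nu\in\N\}.
\]
The second is the list of relations among Dennis--Stein symbols \cite[III.5.11]{We}:
\begin{align*}
\text{(D1)}\quad&\sym{f}{g}=\sym{g}{f}^{-1},\\
\text{(D2)}\quad&\sym{f}{g}\sym{f}{h}=\sym{f}{g+h-fgh},\\
\text{(D3)}\quad&\sym{f}{gh}=\sym{fg}{h}\sym{fh}{g}.
\end{align*}
The third describes $K_2$ of a nilpotent extension. The local case is due to Bloch \cite{Bl}.

\begin{Theorem}[Maazen--Stienstra \cite{MS}]\label{MS}
Let $H$ be a commutative $\Q$-algebra and $I$ a nilpotent ideal such that the ring map $H\to H/I$ has a section. Let $\Omega_{H,I}$ be the kernel of the map $\Omega_H\to\Omega_{H/I}$ of modules of absolute K\"ahler differentials. Then there is an isomorphism
\[
\mathrm{Ker}\bigl(K_2(H)\to K_2(H/I)\bigr)\simeq\Omega_{H,I}/dI
\]
that sends $\sym{f}{g}$ to $\sum_{n\ge1}\frac1n f^ng^{n-1}\,dg$ for $f\in I$ and $g\in H$.
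\end{Theorem}

(In \cite{MS} the symbols are written with the opposite sign in the first argument.) In particular, $\sym{f}{g}$ corresponds to $f\,dg$ when $f^2=0$.

As before, $k$ is a field of characteristic zero. Put
\[
B=\Z[x_1,\ldots,x_\nu,y,z],
\]
and write $x=(x_1,\ldots,x_\nu)$. Let $\ee_1,\ldots,\ee_s$ be the standard basis of $B^s$, and let $d:B^s\to\Omega_B^s$ act on each component. Our first task is to express membership in $S$ as a question about differential forms.

\begin{Claim}\label{claimforms}
There exist $s\ge1$ and $f_1,\ldots,f_l\in B^s$ with the following property. Put $\omega_a=x_1^ay\,dz\;\ee_1$, and
\[
L=d(B^s)+\sum_{b=1}^lB\,df_b\subset\Omega_B^s,\qquad
L_k=d(B_k^s)+\sum_{b=1}^lB_k\,df_b\subset\Omega_{B_k/k}^s .
\]
Then $\omega_a\in L$ for $a\in S$, and $\omega_a\notin L_k$ for $a\notin S$.
\end{Claim}

\begin{proof}
Let $\delta=\deg G$. In multi-index notation, we can write
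\[
G(x_1\partial_1,\ldots,x_\nu\partial_\nu)=\sum_{|\mu|\le\delta}c_\mu x^\mu\partial^\mu,\qquad c_\mu\in\Z .
\]
Let $\mu+(i)$ denote the multi-index obtained by raising the $i$-th entry of $\mu$ by one. Consider the following system in unknown polynomials $u_\mu$ $(|\mu|\le\delta)$, $v_\mu$ $(|\mu|<\delta)$ and $p_2,\ldots,p_\nu$ in the variables $x$:
\begin{align}
u_0-\sum_{i\ge2}(x_i-1)p_i&=x_1^a,\label{e1}\\
\sum_{|\mu|\le\delta}c_\mu x^\mu u_\mu&=0,\label{e2}\\
u_\mu-v_\mu-\sum_ix_iu_{\mu+(i)}&=0\qquad(|\mu|<\delta),\label{e3}\\
dv_\mu+\sum_ix_i\,du_{\mu+(i)}&=0\qquad(|\mu|<\delta).\label{e4}
\end{align}
Given (\ref{e3}), equation (\ref{e4}) is equivalent to $du_\mu=\sum_iu_{\mu+(i)}dx_i$. So these two sets of equations say that $u_\mu=\partial^\mu u_0$ for all $\mu$, and they determine the $v_\mu$. Then (\ref{e2}) says that the exponent of every monomial in $u_0$ is a zero of $G$, as in Example~\ref{adler}. Finally, (\ref{e1}) can be solved for the $p_i$ if and only if $u_0(x_1,1,\ldots,1)=x_1^a$.

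If $a\in S$, then $u_0=x_1^ax_2^{a_2}\cdots x_\nu^{a_\nu}$ gives a solution in $\Z[x]$. Conversely, for any solution in $k[x]$, some monomial of $u_0$ has degree $a$ in $x_1$, and hence $a\in S$.

Rename the unknowns $w_1,\ldots,w_r$, and number the equations $\rho=1,\ldots,s$, starting with (\ref{e1}). Each equation has one of the two forms
\[
\text{(I)}\quad\sum_{b=1}^rg_{\rho b}\,w_b=q_\rho,
\qquad\qquad
\text{(II)}\quad\sum_{b=1}^rg_{\rho b}\,dw_b=0 .
\]
Here the $g_{\rho b}\in\Z[x]$ do not depend on $a$. We have $q_1=x_1^a$, and the other $q_\rho$ are zero. Put
\[
f_b=\sum_{\rho=1}^szg_{\rho b}\,\ee_\rho\qquad(b=1,\ldots,r).
\]
Let $f_{r+1},\ldots,f_l$ be the vectors $x_i\ee_\rho$, for all $i$ and all $\rho$ of type (I), together with the vectors $y\ee_\rho$, for all $\rho$ of type (II).

Suppose that $(w_b)$ is a solution in $\Z[x]$. We show that $\omega_a-\sum_{b\le r}yw_b\,df_b$ lies in $L$, one component at a time. If $\rho$ is of type (I), then
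\[
\sum_byw_b\,d(zg_{\rho b})=yq_\rho\,dz+yz\sum_bw_b\,dg_{\rho b}.
\]
The first term on the right is the $\rho$-th component of $\omega_a$, and the second is a $B$-linear combination of the $dx_i$. If $\rho$ is of type (II), put $h=\sum_bg_{\rho b}w_b$. Then $dh=\sum_bw_b\,dg_{\rho b}$, and so
\[
\sum_byw_b\,d(zg_{\rho b})=d(yzh)-zh\,dy .
\]
By the choice of $f_{r+1},\ldots,f_l$, it follows that $\omega_a\in L$.

Conversely, suppose that
\[
\omega_a=\sum_{\rho=1}^sdh_\rho\,\ee_\rho+\sum_{b=1}^lW_b\,df_b,\qquad h_\rho,W_b\in B_k .
\]
For $b\le r$, put $w_b=(\partial_yW_b)|_{y=z=0}\in k[x]$. We check that these solve the system. All sums below run over $b\le r$.

If $\rho$ is of type (I), the coefficients of $dy$ and $dz$ in the $\rho$-th component give
\[
0=\partial_yh_\rho,\qquad yq_\rho=\partial_zh_\rho+\sum_bW_bg_{\rho b}.
\]
Apply $\partial_y$ to the second equality and set $y=z=0$. This gives equation (I).

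If $\rho$ is of type (II), the coefficients of $dz$ and $dx_i$ give
\[
0=\partial_zh_\rho+\sum_bW_bg_{\rho b},\qquad
0=\partial_ih_\rho+z\sum_bW_b\,\partial_ig_{\rho b}.
\]
Apply $\partial_i$ to the first equality and $\partial_z$ to the second, and subtract. We obtain
\[
\sum_bg_{\rho b}\,\partial_iW_b=z\sum_b(\partial_zW_b)(\partial_ig_{\rho b}).
\]
Applying $\partial_y$ and setting $y=z=0$ gives $\sum_bg_{\rho b}\partial_iw_b=0$ for each $i$. This is equation (II).

Thus $\omega_a\in L_k$ implies $a\in S$.
\end{proof}

To find the forms modulo $L$ inside a $K_2$-group, we use a non-zero nilpotent element whose differential vanishes. Such elements reflect the failure of the Poincar\'e lemma on singular spaces, discovered by Reiffen \cite{Re}. The polynomial used here also occurs in an example of Gabber; see \cite{MuS}.

For a positive multiple $N$ of $10$, put $\OO=\Z[1/N]$ and
\[
\Lambda=\OO[\sigma,\tau]\big/\bigl((5\sigma^4+2\sigma\tau^2,\ 5\tau^4+2\sigma^2\tau)+(\sigma,\tau)^6\bigr),
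\qquad F=\sigma^2\tau^2\in\Lambda .
\]

\begin{Claim}\label{claimF}
\mbox{}
\begin{enumerate}
\item $\sigma F=\tau F=0$.
\item There is an $\OO$-linear map $\lambda:\Lambda\to\OO$ with $\lambda(F)=1$ and $\lambda(1)=0$.
\item For a suitable $N$, we have $\sym{F}{X}=1$ in $K_2(\Lambda[X])$.
\end{enumerate}
\end{Claim}

\begin{proof}
Multiplying the first relation by $\sigma^2$ gives $2\sigma F=-5\sigma^6=0$. By symmetry, $\tau F=0$.

Define $\lambda$ on $\OO[\sigma,\tau]$ by
\[
\lambda(\sigma^2\tau^2)=1,\qquad\lambda(\sigma^5)=\lambda(\tau^5)=-2/5,
\]
and by zero on the other monomials. It vanishes on $(\sigma,\tau)^6$. For a monomial $g\ne\sigma$, it vanishes on both terms of $g(5\sigma^4+2\sigma\tau^2)$. For $g=\sigma$, the value is $-2+2=0$. The second relation is treated symmetrically, so $\lambda$ factors through $\Lambda$.

The two relations are the partial derivatives of $\sigma^5+\tau^5+\sigma^2\tau^2$. Hence the differential of this element is zero in $\Omega_\Lambda$. In $\Lambda$ we have $\sigma^5=\tau^5=-\frac25F$, so the element equals $F/5$. Therefore $dF=0$, and $F\,dX=d(FX)$. Theorem~\ref{MS}, applied to $\Lambda_\Q[X]$ and the ideal $(\sigma,\tau)$, shows that $\sym{F}{X}=1$ in $K_2(\Lambda_\Q[X])$. Since $K_2$ commutes with filtered direct limits, this equality already holds over $\Z[1/N]$ for some $N$.
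\end{proof}

Fix such an $N$. Take $s+l$ copies of $\Lambda$, and write $\sigma_j,\tau_j,F_j$ for the elements $\sigma,\tau,F$ of the $j$-th copy. Let $\Lambda'$ be the tensor product of these copies over $\OO$, modulo the relations
\[
\sigma_iF_j=\tau_iF_j=0\qquad(1\le i,j\le s+l).
\]
Write $f_b=\sum_\rho f_{b\rho}\ee_\rho$ with $f_{b\rho}\in B$, and define
\[
H=B\otimes_\Z\Lambda',\qquad
\kappa_b=F_{s+b}-\sum_{\rho=1}^sf_{b\rho}F_\rho,\qquad
E=H/(\kappa_1,\ldots,\kappa_l).
\]
We take $\alpha=yF_1$, $\beta=z$ and $\zeta=x_1$. Then $\alpha^2=0$ and
\[
\gamma_a=\sym{x_1^ayF_1}{z}.
\]

Let $\nn\subset E$ be the nilpotent ideal generated by all $\sigma_j$ and $\tau_j$, and let $V\subset E$ be the ideal generated by the $F_j$. We have $V\subset\nn^2$ and $\nn V=0$.

\begin{Claim}\label{claimPhi}
There is a homomorphism of abelian groups $\Phi:\Omega_B^s\to K_2(E)$ such that
\begin{equation}\label{phi}
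\Phi(h\,dg\;\ee_\rho)=\sym{hF_\rho}{g}\qquad(g,h\in B,\ 1\le\rho\le s).
\end{equation}
It is trivial on $L$.
\end{Claim}

\begin{proof}
We first show that $\sym{v}{g}$, for $v\in V$ and $g\in E$, is additive in each argument. For the first argument, this follows from (D1), (D2) and $V^2=0$. In particular, $\sym{0}{g}=1$.

If $g$ or $h$ lies in $\nn$, then $vgh=0$, so (D2) gives $\sym{v}{g}\sym{v}{h}=\sym{v}{g+h}$. If both lie in $\nn$, then (D3) gives $\sym{v}{gh}=1$. Hence $\sym{v}{\eta}=1$ for all $\eta\in\nn^2$. For arbitrary $g,h\in E$, put $\eta=-vgh\in\nn^2$. Then
\[
\sym{v}{g}\sym{v}{h}=\sym{v}{g+h+\eta}=\sym{v}{g+h}\sym{v}{\eta}=\sym{v}{g+h}.
\]

The module $\Omega_B$ is free on the differentials of the variables. So we can define an additive map $\Phi$ by requiring (\ref{phi}) when $g$ is a variable. Consider the set of $g\in B$ for which (\ref{phi}) holds for all $h$ and $\rho$. It is an additive subgroup by what we have just proved. By (D3), it contains $1$ and is closed under multiplication. Hence it is all of $B$.

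For any $j$ and any $g\in E$, the symbol $\sym{F_j}{g}$ is the image of $\sym{F}{X}$ under a ring map $\Lambda[X]\to E$. So it is trivial by Claim~\ref{claimF}. This shows that $\Phi$ is trivial on $d(B^s)$. Together with (D3), it also gives $\sym{hF_\rho}{g}=\sym{gF_\rho}{h}^{-1}$. Therefore, for $h\in B$,
\[
\Phi(h\,df_b)=\prod_\rho\sym{hF_\rho}{f_{b\rho}}
=\Bigl\langle\sum_\rho f_{b\rho}F_\rho,\ h\Bigr\rangle^{-1}
=\sym{F_{s+b}}{h}^{-1}=1 .\qedhere
\]
\end{proof}

If $a\in S$, then $\omega_a\in L$, and so $\gamma_a=\Phi(\omega_a)=1$. This is hypothesis~1 of Lemma~\ref{lem1}. For hypothesis~2 we need a map in the opposite direction.

\begin{Claim}\label{claimpsi}
There is a $k$-linear map
\[
\psi:\Omega_{E_k/k}/dE_k\longrightarrow\Omega_{B_k/k}^s/L_k
\]
that sends the class of $x_1^ayF_1\,dz$ to the class of $\omega_a$ for every $a$.
\end{Claim}

\begin{proof}
Let $\Lambda'\to\Lambda$ be the ring map that is the identity on the $j$-th copy and kills the variables of the other copies. It is well defined by Claim~\ref{claimF}(1). Compose it with $\lambda$ and extend scalars to obtain $\lambda_j:\Lambda'_k\to k$. Then $\lambda_j(F_j)=1$, and $\lambda_j(F_i)=0$ for $i\ne j$.

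Define a $B_k$-linear map $\ell:H_k=B_k\otimes_k\Lambda'_k\to B_k^s$ by
\[
\ell(\mu)=\sum_{\rho=1}^s\lambda_\rho(\mu)\,\ee_\rho+\sum_{b=1}^l\lambda_{s+b}(\mu)\,f_b
\qquad(\mu\in\Lambda'_k).
\]
We have $\ell(F_\rho)=\ee_\rho$ and $\ell(F_{s+b})=f_b$, so $\ell(\kappa_b)=0$. All $\sigma_j$ and $\tau_j$ annihilate $\kappa_b$. Hence the ideal $K=(\kappa_1,\ldots,\kappa_l)H_k$ equals $\sum_bB_k\kappa_b$, and $\ell(K)=0$.

There is a decomposition of $H_k$-modules
\[
\Omega_{H_k/k}=(\Omega_{B_k/k}\otimes_{B_k}H_k)\oplus(B_k\otimes_k\Omega_{\Lambda'_k/k}).
\]
Let $\tilde\psi:\Omega_{H_k/k}\to\Omega_{B_k/k}^s$ be $1\otimes\ell$ on the first summand and zero on the second. It vanishes on $K\Omega_{H_k/k}$. For $h\in B_k$ and $\mu\in\Lambda'_k$, we have
\[
\tilde\psi(d(h\mu))=\ell(\mu)\,dh
=d(h\,\ell(\mu))-\sum_b\lambda_{s+b}(\mu)\,h\,df_b\in L_k .
\]
Since
\[
\Omega_{E_k/k}/dE_k=\Omega_{H_k/k}/(K\Omega_{H_k/k}+dH_k),
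\]
the map $\tilde\psi$ induces a map $\psi$ as required.
\end{proof}

The ideal $I=\nn E_k$ is nilpotent, and the projection $E_k\to E_k/I=B_k$ has an obvious section. So Theorem~\ref{MS} and Claim~\ref{claimpsi} give homomorphisms
\[
\mathrm{Ker}\bigl(K_2(E_k)\to K_2(B_k)\bigr)\simeq\Omega_{E_k,I}/dI
\longrightarrow\Omega_{E_k/k}/dE_k
\stackrel{\psi}{\longrightarrow}\Omega_{B_k/k}^s/L_k ,
\]
whose composite sends $\gamma_a$ to the class of $\omega_a$.

Let $a\notin S$. By Claim~\ref{claimforms}, this class is a non-zero element of a $k$-vector space. Therefore $\gamma_a$ has infinite order in $K_2(E_k)$. Suppose that $\gamma_a^m$, with $m\ge1$, is the image of some $\theta\in K_2(k)$. The $k$-algebra map $E_k\to k$ that kills all the variables sends $\gamma_a$ to $1$. So $\theta=1$, and hence $\gamma_a^m=1$, a contradiction. This verifies hypothesis~2 and finishes the proof of Lemma~\ref{lem2}.

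\section{A proof of Corollary~\ref{cor}}

Fix a set $S$ that is recursively enumerable but not recursive. Take $A$, $c$ and $e(X)$ as constructed in Section~2. Let $m_0$ be the number of elements in a generating set of the ring $A$. For $m\ge m_0$, write
\[
D=\Z[X_1,\ldots,X_m],\qquad A=D/(h_1,\ldots,h_l).
\]
We choose the presentations so that $l$ is independent of $m$ up to the relations $X_i=0$ for $i>m_0$. It is enough to construct the matrices below for $m=m_0$: extension of scalars to more variables preserves isomorphism and conjugacy, and so does specialization of the extra variables to $0$. So assume $m=m_0$.

The integer $N\ge10$ is invertible in $A$ but not in $D$, so we may assume $h_1\ne0$. We write $D_k=k[X_1,\ldots,X_m]$ also for $k=\Z$.

Put $q=d+4$ and $p=q(l+1)$. Lift $c$ to $\tilde c\in D$, and lift $e(X)\oplus1_d$ to a matrix $\tilde e(X)$ over $D[X]$. Define $q\times p$ matrices
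\begin{align*}
\Gamma_a&=\bigl(\,1_q-\tilde e(\tilde c^{\,a})\mid h_11_q\mid\cdots\mid h_l1_q\,\bigr),\\
\Gamma_*&=\bigl(\,1_q-(\pi\oplus1_d)\mid h_11_q\mid\cdots\mid h_l1_q\,\bigr),
\end{align*}
where $\pi=\mathrm{diag}(1,1,0,0)$. The matrix $\Gamma_a$ can be computed from $a$ and a fixed finite amount of data. The cokernels of $\Gamma_a$ and $\Gamma_*$ are $P_a\oplus A^d$ and $A^{d+2}$.

By Theorem~\ref{main}, these cokernels are isomorphic over $D$ if $a\in S$. If $a\notin S$, they are not isomorphic over $D_k$ for any field $k$ of characteristic zero, and hence not over $D$ either. This proves part~1.

For part~2 we use an argument of Fitting \cite{Fi}. Consider the matrices of size $2q\times2(p+q)$
\[
Y_a=(\,\Gamma_a\oplus1_q\mid0\,),\qquad Y_*=(\,0\mid1_q\oplus\Gamma_*\,).
\]
Put $n_0=2q+2(p+q)$, and define unipotent elements of $\SL_{n_0}(D)$ by
\[
U_a=\begin{pmatrix}1&Y_a\\0&1\end{pmatrix},\qquad
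U_*=\begin{pmatrix}1&Y_*\\0&1\end{pmatrix}.
\]
For $n>n_0$, add an identity block to both.

Let $a\in S$. There are surjections $\varphi,\varphi':D^q\to A^{d+2}$ whose kernels are the column spans of $\Gamma_a$ and $\Gamma_*$. Choose matrices $Z,Z'$ with $\varphi'=\varphi Z$ and $\varphi=\varphi'Z'$. Then
\[
(\varphi,0)\begin{pmatrix}1&Z\\0&1\end{pmatrix}
=(\varphi,\varphi')
=(0,\varphi')\begin{pmatrix}1&0\\Z'&1\end{pmatrix}.
\]
Hence some $\Theta\in\SL_{2q}(D)$ carries the kernel of $(\varphi,0)$ onto the kernel of $(0,\varphi')$. This means that $Y'=\Theta(\Gamma_a\oplus1_q)$ and $Y''=1_q\oplus\Gamma_*$ have the same column span. We can therefore pass from $(Y'\mid0)$ to $(Y'\mid Y'')$, and then to $(0\mid Y'')$, by adding multiples of columns to other columns. So $\Theta Y_a\Theta'^{-1}=Y_*$ for some $\Theta'\in\SL_{2(p+q)}(D)$. The matrix $\Theta\oplus\Theta'$, extended by an identity block if $n>n_0$, conjugates $U_a$ to $U_*$ in $\SL_n(D)$.

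Conversely, suppose that $U_a$ and $U_*$ are conjugate in $\GL_n(D_k)$. Then $U_a-1$ and $U_*-1$ have isomorphic cokernels over $D_k$. These are the direct sums of a free module with the cokernels of $\Gamma_a$ and $\Gamma_*$, respectively. The latter two modules are killed by $h_1$, so they are the torsion submodules. Hence they are isomorphic, and $a\in S$ by the proof of part~1.

Thus $U_a$ is conjugate to $U_*$, in either $\SL_n(D_k)$ or $\GL_n(D_k)$, exactly when $a\in S$. This proves part~2.

\begin{Remark}
The proof gives a little more than we stated. For a non-recursive $S$, triviality is undecidable in each of the three groups
\[
K_2(E),\qquad K_1(C),\qquad K_0(A),
\]
as the elements $\gamma_a$, $u_a$ and $[P_a]-2[A]$ show. In particular, no algorithm decides whether a $2\times2$ matrix of determinant $1$ over the reduced ring $C$ is stably a product of elementary matrices.

The pinching is essential for the last group. By Claim~\ref{claimidem} and its proof, every $P_a$ becomes free over the normalization $R$ of $A$. The modules $P_a$ differ only in the way the two copies of $\mathrm{Spec}\,C$ are identified.
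\end{Remark}

\end{document}
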